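\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[The critical Skorokhod problem]{An elementary proof of uniqueness for the critical Skorokhod problem in an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Skorokhod equation $g=f+Rm$ in the non-negative orthant, where $R$ is completely-$\calS$ and $|I-R|$ has spectral radius at most 1. Bass and Burdzy proved pathwise uniqueness and strong existence when $f$ is Brownian motion, using the Taylor--Williams theorem on uniqueness in law and a fixed point theorem of Ishikawa. We give a short proof that needs neither theorem and no stochastic calculus. It shows that for almost every Brownian path there is only one solution, adapted or not. It also gives uniqueness for every continuous $f$ when $R$ is invertible.
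\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

We study oblique reflection of a continuous path, and in particular of a Brownian path, in the orthant $D=[0,\infty)^d$. The directions of reflection are the columns of a $d\times d$ matrix $R$, normalized so that $R_{ii}=1$ for all $i$.

We begin with the two forms of the problem. Let $\calC$ be the space of continuous $f:[0,\infty)\to\R^d$ with $f(0)\in D$, under locally uniform convergence. Its elements are called driving functions.

\begin{definition}\label{def-det}
A solution to the Skorokhod problem for $f\in\calC$ is a pair $(g,m)$ of continuous functions from $[0,\infty)$ to $\R^d$ such that\\
(1) $g(t)=f(t)+Rm(t)\in D$ for all $t$;\\
(2) $m(0)=0$ and each $m_i$ is non-decreasing;\\
(3) for each $i$, the measure $dm_i$ is carried by $\{t:g_i(t)=0\}$.
\end{definition}

\begin{definition}\label{def-stoch}
Let $B$ be a standard Brownian motion in $\R^d$ with $B(0)=x_0\in D$, adapted to a filtration $\{\calF_t\}$. A solution to the stochastic Skorokhod problem is a pair $(X,M)$ of $\{\calF_t\}$-adapted processes whose paths almost surely satisfy Definition \ref{def-det} with $f=B$.
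\end{definition}

Inequalities between vectors, strict or not, are required to hold in every coordinate. The matrix $R$ is completely-$\calS$ if for every principal submatrix $R'$, including $R$ itself, there is $x\ge0$ with $R'x>0$. This is the condition under which every driving function has a solution; see \cite{BEK,W95}. Put $Q=I-R$, and form $|Q|$ and $Q^+$ by taking absolute values and positive parts entry by entry. With $\rho$ denoting spectral radius, our standing assumption is
\begin{equation}\label{hyp}
R\text{ is completely-}\calS\quad\text{and}\quad\rho(|Q|)\le1.
\end{equation}

When $\rho(|Q|)<1$, the contraction argument of Harrison and Reiman \cite{HR}, as extended by Williams \cite{W95}, gives uniqueness for all $f$. When $\rho(|Q|)>1$, uniqueness can fail even for Brownian paths \cite{BB-non}. Bass and Burdzy \cite[Theorem 1.3]{BB} settled the critical case for Brownian motion, and the purpose of this paper is to give a simpler proof of their theorem.

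\begin{theorem}[Bass and Burdzy]\label{main-theorem}
Assume \eqref{hyp}. Any two solutions to the stochastic Skorokhod problem with the same $B$ are indistinguishable, and there is a solution adapted to the filtration generated by $B$.
\end{theorem}

In \cite{BB} an adapted solution is constructed by means of Ishikawa's theorem on non-expansive maps \cite{Ish}. Pathwise uniqueness is then deduced from uniqueness in law, which is the substantial theorem of Taylor and Williams \cite{TW}. We instead compare two solutions directly, and obtain a statement in which no probability appears. For $f\in\calC$ and $\xi\in\R^d$ let
\[
f^\xi(t)=f(t)+(t\wedge1)\,\xi .
\]

\begin{theorem}\label{det-theorem}
Assume \eqref{hyp} and let $f\in\calC$. For Lebesgue almost every $\xi\in\R^d$, the Skorokhod problem for $f^\xi$ has exactly one solution. If $R$ is invertible, this holds for every $\xi$.
\end{theorem}

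To pass to Brownian motion we only have to take $\xi=B(1)-B(0)$. Apart from basic real analysis, our tools are Skorokhod's one-dimensional lemma and the Perron--Frobenius theorem. The idea, for irreducible $|Q|$, is that the distance between two solutions can reach a new maximum only when both are at the corner of $D$. At such times $f$ lies in the range of $R$, and a generic $\xi$ leaves too few such times for the distance to grow.

Several ingredients have earlier sources. The fixed point equation \eqref{fixed} and the inequality $u\le|Q|u$ that we draw from it underlie \cite{HR,W95}. The closest precedent for our comparison is due to Mandelbaum \cite{Man}, who proved uniqueness for invertible critical $R$ when $d=2$ by following the maximum norm of the difference of two solutions. His argument is presented by Bass \cite{Ba}, where its extension to higher dimensions is left open (Remark 3.4 there); the last sentence of Theorem \ref{det-theorem} extends his result to all $d$. That the corner should be negligible is suggested by the boundary property of Reiman and Williams \cite{RW}, which we do not use. From \cite{BB} we take the ideas of bounding increments by $Q^+$ and of splitting a reducible matrix into blocks, but we quote no result from that paper. The time delay in Section \ref{sect-general} is Tonelli's device for ordinary differential equations.

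Section \ref{sect-irred} compares two solutions when $|Q|$ is irreducible. Section \ref{sect-general} constructs solutions and proves both theorems.

\section{The irreducible case}\label{sect-irred}

Write $A=|Q|$. For sets of indices $J,K$, we let $A_{JK}$ be the submatrix with rows in $J$ and columns in $K$, and use similar notation for other matrices and for vectors. We call $A$ reducible if $A_{JK}=0$ for some partition of $\{1,\dots,d\}$ into non-empty sets $J,K$, and irreducible otherwise. In particular, $A$ is irreducible if $d=1$.

We use two classical facts.

\smallskip
\noindent(1) The Perron--Frobenius theorem (\cite[Theorem 8.4.4]{HJ}; trivial if $d=1$): if $A$ is irreducible, there is $y>0$ with $A^Ty=\rho(A)y$.

\smallskip
\noindent(2) Skorokhod's lemma (\cite[Lemma VI.2.1]{RY}): for $d=1$ and $R=1$, each $f\in\calC$ has exactly one solution, given by $m(t)=\max_{s\le t}(-f(s))^+$.

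\smallskip
Apply (2) to each coordinate of $g=(f-Qm)+m$. We find that for continuous $m$ with $m(0)=0$, the pair $(f+Rm,m)$ is a solution for $f$ if and only if
\begin{equation}\label{fixed}
m(t)=\max_{s\le t}\big(Qm(s)-f(s)\big)^+,\qquad t\ge0,
\end{equation}
where the maximum and the positive part are taken in each coordinate.

For the rest of this section $A$ is irreducible, $y$ is as in (1), and $w=R^Ty$.

\begin{lemma}\label{L-PF}
(i) $w\ge0$ and $w\ne0$.

\noindent(ii) If $0\le v\le Av$, then $Av=v$, and either $v=0$ or $v>0$.
\end{lemma}

\begin{proof}
(i) We have $w=y-Q^Ty\ge y-A^Ty\ge0$. There is $x$ with $Rx>0$, and then $w\cdot x=y\cdot Rx>0$.

(ii) The vector $Av-v$ is non-negative and $y\cdot(Av-v)=(\rho(A)-1)\,y\cdot v\le0$. Hence $Av=v$. It follows that $A_{JK}=0$ for $J=\{i:v_i=0\}$ and $K=\{i:v_i>0\}$, so $J$ or $K$ is empty.
\end{proof}

For $f\in\calC$ define
\[
L_f(t)=\max_{s\le t}\big(-y\cdot f(s)\big),\qquad
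Z_f=\{t>0: f(t)\text{ is in the range of }R\},
\]
and let $\mu_f=dL_f$ be the Lebesgue--Stieltjes measure of the continuous non-decreasing function $L_f$. The next proposition is the heart of the proof.

\begin{proposition}\label{P-key}
If $f$ has two distinct solutions, then $R$ is singular and $\mu_f(Z_f)>0$.
\end{proposition}

\begin{proof}
Call the solutions $(g,m)$ and $(\ol g,\ol m)$, and set
\[
\delta=m-\ol m,\qquad u_i(t)=\max_{s\le t}|\delta_i(s)|.
\]

\emph{Step 1: the coordinates of $u$ increase together.}
By \eqref{fixed},
\[
u_i(t)\le\max_{s\le t}|(Q\delta(s))_i|\le(Au(t))_i ,
\]
so $Au(t)=u(t)$ for all $t$ by Lemma \ref{L-PF}(ii). The same lemma now applies to $u(t)-u(s)$ for $s<t$, and shows that either $u(s)=u(t)$ or $u(s)<u(t)$. Let
\[
E=\{t>0: u(s)<u(t)\text{ for all }s<t\},
\]
and fix $j$ with $w_j>0$. Since $u(0)=0$ and the solutions are distinct, $u(t_0)>0$ for some $t_0$. The first time that the continuous function $u_j$ reaches any given level in $(0,u_j(t_0)]$ belongs to $E$. Therefore
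\begin{equation}\label{interval}
u_j(E)\supset(0,u_j(t_0)].
\end{equation}

\emph{Step 2: $g=\ol g=0$ on $E$.}
Fix $t\in E$ and any index $i$. We have $|\delta_i(s)|<u_i(t)$ for $s<t$, and so $|\delta_i(t)|=u_i(t)$. By symmetry between the two solutions, we may suppose $\delta_i(t)=u_i(t)$. Then
\[
m_i(t)-m_i(s)\ge\delta_i(t)-\delta_i(s)>0\qquad\text{for all }s<t,
\]
which forces $g_i(t)=0$. Since $\ol g-g=Q\delta-\delta$,
\[
0\le\ol g_i(t)=(Q\delta(t))_i-\delta_i(t)\le(Au(t))_i-u_i(t)=0.
\]
Thus $g(t)=\ol g(t)=0$. In particular $R\delta(t)=0$ although $\delta(t)\ne0$, so $R$ is singular. Also $f(t)=-Rm(t)$, so $E\subset Z_f$.

\emph{Step 3: $L_f$ controls $u_j$ on $E$.}
From $y\cdot g\ge0$ and $w\ge0$ we get
\[
-y\cdot f(s)\le w\cdot m(s)\le w\cdot m(t),\qquad s\le t,
\]
with equality throughout if $s=t\in E$. Hence $L_f=w\cdot m$ on $E$, and likewise $L_f=w\cdot\ol m$ on $E$. So for $s<t$ in $E$, the increments of $m_j$ and $\ol m_j$ over $[s,t]$ both lie between $0$ and $(L_f(t)-L_f(s))/w_j$. As $u_j=|\delta_j|$ on $E$,
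\begin{equation}\label{lip}
0\le u_j(t)-u_j(s)\le\mu_f([s,t])/w_j,\qquad s,t\in E,\ s<t.
\end{equation}
If $\mu_f(Z_f)$ were $0$, then for each $\eps>0$ we could cover $E$ by countably many intervals whose $\mu_f$-measures sum to less than $\eps$. By \eqref{lip}, $u_j(E)$ would have outer Lebesgue measure at most $\eps/w_j$. For small $\eps$ this contradicts \eqref{interval}.
\end{proof}

\begin{proposition}\label{P-line}
There is a vector $z\ne0$ such that for each $f\in\calC$, only countably many of the functions $f^{az}$, $a\in\R$, have more than one solution.
\end{proposition}

\begin{proof}
By Proposition \ref{P-key} we may suppose $R$ is singular. Its range does not contain the hyperplane $y^\perp$, for otherwise the two would be equal and $w=R^Ty$ would vanish. Choose $z\in y^\perp$ outside the range of $R$.

Because $y\cdot z=0$, we have $\mu_{f^{az}}=\mu_f$ for all $a$. Because $z$ is not in the range of $R$, the Borel sets $Z_{f^{az}}$, $a\in\R$, are pairwise disjoint. The $\sigma$-finite measure $\mu_f$ can charge only countably many of them, and Proposition \ref{P-key} completes the proof.
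\end{proof}

\section{Pathwise uniqueness}\label{sect-general}

We now allow $A$ to be reducible. If $A_{JK}=0$ for a partition $J,K$, then $A$, $Q$ and $R$ are block triangular. The eigenvalues of $A_{JJ}$ and $A_{KK}$ are eigenvalues of $A$, so $R_{JJ}$ and $R_{KK}$ again satisfy \eqref{hyp}. This lets us use induction on $d$.

\begin{lemma}\label{L-plus}
There is $\kappa>0$ such that $\max_i(v-Q^+v)_i\ge\kappa\norm{v}$ for all $v\ge0$, where $\norm{\cdot}$ is the Euclidean norm.
\end{lemma}

\begin{proof}
By homogeneity and compactness, it is enough to show that $0\le v\le Q^+v$ implies $v=0$. Suppose $A$ is irreducible and $v\ne0$. Since $v\le Q^+v\le Av$, Lemma \ref{L-PF}(ii) gives $v>0$ and $Q^+v=Av=v$. As $Q=2Q^+-A$, we get $Rv=0$. Then $w\cdot v=0$, contrary to Lemma \ref{L-PF}(i). If $A$ is reducible, induction gives first $v_J=0$ and then $v_K=0$.
\end{proof}

For $\eps\ge0$, call a continuous function $m$ with $m(0)=0$ an $\eps$-solution for $f$ if
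\begin{equation}\label{delay}
m(t)=\max_{s\le t}\Big(Qm\big((s-\eps)^+\big)-f(s)\Big)^+,\qquad t\ge0.
\end{equation}
By \eqref{fixed}, $0$-solutions correspond exactly to solutions of the Skorokhod problem. For $\eps>0$, \eqref{delay} is an explicit formula that defines $m$ successively on $[0,\eps]$, $[\eps,2\eps],\dots$, and exhibits $m(t)$ as a continuous function of the restriction of $f$ to $[0,t]$.

\begin{proposition}\label{P-exist}
(i) Every $f\in\calC$ has a $0$-solution. If it has only one, the $(1/n)$-solutions for $f$ converge to it.

\noindent(ii) The set $\calN$ of $f\in\calC$ with more than one $0$-solution is a Borel set.
\end{proposition}

\begin{proof}
We claim that if $f^n\to f$ in $\calC$, $0\le\eps_n\to0$, and $m^n$ is an $\eps_n$-solution for $f^n$, then a subsequence of $m^n$ converges locally uniformly to a $0$-solution for $f$.

Fix $T,h>0$ and consider pairs $0\le s\le t\le T$ with $t-s\le h$. Let $v^n_i$ be the maximum of $m^n_i(t)-m^n_i(s)$ over these pairs. Let $\eta(h)$ be the supremum of $\norm{f^n(t)-f^n(s)}$ over these pairs and all $n$; it tends to $0$ with $h$. For a continuous real function $\varphi$, the running maximum of $\varphi^+$ grows on $[s,t]$ by at most $\max_{s\le r\le t}(\varphi(r)-\varphi(s))$. Since the coordinates of $m^n$ are non-decreasing, \eqref{delay} therefore gives
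\[
v^n_i\le(Q^+v^n)_i+\eta(h),\qquad i=1,\dots,d.
\]
By Lemma \ref{L-plus}, $\norm{v^n}\le\eta(h)/\kappa$ for all $n$. The Arzel\`a--Ascoli theorem yields a convergent subsequence, and passing to the limit in \eqref{delay} proves the claim.

Part (i) follows by applying the claim, with $f^n=f$, to subsequences of the $(1/n)$-solutions. The claim with $\eps_n=0$ shows that, for each rational $t>0$ and integer $k\ge1$, the set of $f$ having two $0$-solutions with $\norm{m(t)-\ol m(t)}\ge1/k$ is closed. The union of these sets is $\calN$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{det-theorem}]
By Proposition \ref{P-exist}, solutions exist and the set $N=\{\xi:f^\xi\in\calN\}$ is Borel. We show by induction on $d$ that $N$ is Lebesgue null.

If $A$ is irreducible, Proposition \ref{P-line}, applied to each $f^\xi$, shows that $N$ meets every line parallel to $z$ in a countable set. So $N$ is null by Fubini's theorem.

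Otherwise $R_{JK}=0$ for some partition $J,K$, and the problem for $f^\xi$ splits into two Skorokhod problems,
\[
g_J=(f_J)^{\xi_J}+R_{JJ}m_J,\qquad
g_K=(f_K+R_{KJ}m_J)^{\xi_K}+R_{KK}m_K .
\]
The first does not involve $\xi_K$, and by induction it determines $m_J$ for almost every $\xi_J$. For each such $\xi_J$, the driving function $f_K+R_{KJ}m_J$ is fixed, so by induction the second determines $m_K$ for almost every $\xi_K$. Again $N$ is null by Fubini's theorem.

If $R$ is invertible, the same induction shows that $N$ is empty: the irreducible case is Proposition \ref{P-key}, and in the reducible case $R_{JJ}$ and $R_{KK}$ are invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Let $\xi=B(1)-B(0)$ and $\beta(t)=B(t)-(t\wedge1)\xi$. Then $\beta$ has paths in $\calC$ and $B=\beta^\xi$. The process $\beta$ and the vector $\xi$ are jointly Gaussian and uncorrelated, hence independent, and $\xi$ has a density. Since $\calN$ is Borel, Fubini's theorem and Theorem \ref{det-theorem} give
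\[
\P(B\in\calN)=\int_{\calC}\P(f^\xi\in\calN)\,\P(\beta\in df)=0.
\]
So almost surely the path of $B$ has exactly one solution in the sense of Definition \ref{def-det}. In particular, any two solutions to the stochastic problem are indistinguishable.

Let $M^n$ be the $(1/n)$-solution for $B$. Put $M(t)=\lim_nM^n(t)$ when the limit exists in $\R^d$ and $M(t)=0$ otherwise, and let $X=B+RM$. Each $M^n(t)$ is measurable with respect to $\sigma(B(s):s\le t)$, and hence so are $M(t)$ and $X(t)$. By Proposition \ref{P-exist}(i), $(X,M)$ is almost surely a solution for $B$.
\end{proof}

\begin{remark}
The last proof applies without change to Brownian motion with any constant drift and any non-singular covariance matrix.
\end{remark}

\begin{remark}
For singular $R$ the exceptional set in Theorem \ref{det-theorem} cannot be dropped. Take $v$ with $Rv=0$ and $\norm v=1$, and let $e=(1,\dots,1)$. For $f(t)=-tRe$, both $m(t)=te$ and $m(t)=t(e+v)$ give solutions with $g=0$. For $d=2$ this is the example in \cite[Remark 4.2]{BB}. Thus under \eqref{hyp}, the pair $(g,m)$ is unique for every driving function if and only if $R$ is invertible.
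\end{remark}

\end{document}
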